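\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,cite,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf A direct proof of uniform stability\\[0.2cm]
for the inverse Sturm-Liouville problem\\[0.2cm]
with eigenparameter-dependent boundary conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
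\end{center}

\vspace{0.5cm}

{\bf Abstract.} We give a short proof of Bondarenko's theorems on the uniform
stability of the direct and inverse Sturm-Liouville problems with rational
Herglotz-Nevanlinna functions in the boundary conditions. The proof rests on an
explicit right inverse for the derivative of the spectral map and on one estimate
for products of solutions. It requires neither induction on the indices of the
boundary functions nor the stability theorem for the Dirichlet problem. It also
removes the assumption that the sum of the indices is even.

\section{Introduction} \label{sec:intr}

Let $\mathcal L(\si,f,F)$ denote the boundary value problem
\begin{gather} \label{eqv}
-(y^{[1]})' - \si(x) y^{[1]} - \si^2(x) y = \la y, \quad x \in (0,\pi), \\
\label{bc}
\frac{y^{[1]}(0)}{y(0)} = -f(\la), \qquad \frac{y^{[1]}(\pi)}{y(\pi)} = F(\la).
\end{gather}
Here $\si \in L_2[0,\pi]$ is real and has zero mean, the functions $y$ and
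$y^{[1]} := y' - \si y$ are absolutely continuous, and $f$, $F$ are rational
Herglotz-Nevanlinna functions of indices $M, N \ge -1$. Equation \eqref{eqv} is
the regularized form \cite{SS99} of $-y''+qy=\la y$ with $q=\si'$. We study how
$(\si,f,F)$ and the eigenvalues and norming constants of
$\mathcal L(\si,f,F)$ control each other.

Inverse problems with conditions of the type \eqref{bc} were studied by Binding,
Browne, and Watson \cite{BBW04}. For $\si\in L_2$, Guliyev \cite{Gul19} proved
uniqueness and described all possible spectral data. For the Dirichlet conditions,
uniform stability in the Sobolev scale is due to Savchuk and Shkalikov
\cite{SS10,SS13}. Hryniv \cite{Hryn11} gave another proof, based on the
Gelfand-Levitan equation. Bondarenko \cite{Bond25} obtained uniform stability for
\eqref{eqv}--\eqref{bc} with $\si\in W_2^\al$, $0<\al<\frac12$, and even $M+N$.
She showed that four Darboux-type transforms are Lipschitz continuous, both on
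problems and on spectral data, and descended by induction to the theorem of Savchuk
and Shkalikov. Later, Bondarenko and Chitorkin \cite{BC25} used the method of
spectral mappings to get $L_2$-estimates in the non-self-adjoint case. They allow
polynomials in one boundary condition and assume a bound on the inverse operator
of the main equation.

In this paper, we prove the two main theorems of \cite{Bond25} for all $M$ and $N$
at once. The idea is as follows. If $u$ is an eigenfunction and $v$ is any solution
with the same $\la$, then the first-order response of all solutions to the
perturbation $2uv$ of $\si$ is given by an elementary formula. This formula
preserves the form of the conditions \eqref{bc}, and it provides a right inverse
for the derivative of the spectral map. An injective map with surjective derivative
is a local diffeomorphism, so no completeness or basis theorem is needed. It then
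remains to integrate along segments. The exponent $\al$ enters the estimates of the
derivative through linear interpolation, with constants that are uniform on
$L_2$-compact sets.

From spectral theory we quote only Guliyev's results collected in
Proposition~\ref{prop:G}, on which \cite{Bond25} also relies. They are proved in
\cite{Gul19} with the help of Darboux-type transforms, but they assert no
continuity of any kind. We use no stability theorem and no lemma of \cite{Bond25}.

Several ingredients have classical sources. The treatment of the spectral map as an
analytic map whose derivative is inverted by products of solutions comes from
P\"oschel and Trubowitz \cite{PT87}. Savchuk and Shkalikov \cite{SS10,SS13}, whose
work is the closest to ours in method, developed it for singular potentials and
the Dirichlet conditions. They used convex sets of data, a biorthogonal pair of
Riesz bases, and nonlinear interpolation. Formula \eqref{var} below is an
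infinitesimal version of the known formulas that change one eigenvalue or one
norming constant (see \cite{PT87,SS13}). The asymptotics in the proof of
Lemma~\ref{lem:prod} are of the kind obtained in \cite{SS03}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} states the
theorems. In Section~\ref{sec:aux}, we estimate products of solutions and the
derivative of the spectral map. The right inverse is constructed in
Section~\ref{sec:var}. The theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries} \label{sec:prelim}

We fix integers $M,N\ge-1$ and a number $\al\in[0,\frac12)$. All constants may
depend on them. The notation $A\asymp B$ means $C^{-1}B\le A\le CB$.

\subsection{Spaces $W_2^\al$ and $l_2^\al$}

For a sequence $t=\{t_n\}_{n\ge1}$ and a function $g\in L_2=L_2[0,\pi]$, put
$$
\|t\|_\al:=\Bigl(\sum_{n\ge1}n^{2\al}|t_n|^2\Bigr)^{1/2},\qquad
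\|g\|_\al:=\Bigl\|\Bigl\{\frac2\pi\int_0^\pi g(x)\sin nx\,dx\Bigr\}\Bigr\|_\al .
$$
The value $\infty$ is allowed. The elements of finite norm form the spaces
$l_2^\al$ and $W_2^\al$. Their closed balls are closed in $l_2$ and $L_2$, and
compact there if $\al>0$. The restriction $\al<\frac12$ gives
$\{1/n\}\in l_2^\al$ and the standard interpolation identities (see
\cite[Chapter~1]{LM72})
\begin{equation} \label{interp}
[L_2,W_{2,0}^1]_\al=[L_2,W_2^1]_\al=W_2^\al,\qquad [l_2,l_2^1]_\al=l_2^\al,
\end{equation}
where $W_{2,0}^1$ consists of the functions in $W_2^1$ that vanish at $0$ and
$\pi$. We write $\mathring L_2$ for the real functions in $L_2$ with zero mean.

\subsection{Rational Herglotz-Nevanlinna functions}

For $M\ge0$, the class $\mathcal R_M$ consists of the functions
$$
f(\la)=h_0\la+h+\sum_{j=1}^d\frac{\de_j}{h_j-\la},\qquad
h\in\mathbb R,\quad \de_j>0,\quad h_1<\dots<h_d,
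$$
where $h_0=0$ if $M=2d$ and $h_0>0$ if $M=2d+1$. The vector $\theta(f)$ of the free
parameters in this formula ranges over an open convex subset of $\mathbb R^{M+1}$.
For $Q,\de>0$, the subset $\mathcal R_{M,Q,\de}$ is defined by
\begin{equation} \label{RQ}
|h|\le Q,\quad \de\le\de_j\le Q,\quad 1\le h_j\le Q,\quad h_{j+1}-h_j\ge\de,\quad
\text{and}\quad \de\le h_0\le Q\ \text{ for odd }M.
\end{equation}

Write $f=f_\up/f_\dn$, where $f_\dn=\prod_j(h_j-\la)$ for even $M$ and
$f_\dn=h_0^{-1}\prod_j(h_j-\la)$ for odd $M$. The polynomials $f_\up$ and $f_\dn$
have no common zeros. The leading coefficient of $f_\dn$ (for even $M$) or of
$f_\up$ (for odd $M$) is $(-1)^d$. All their other coefficients at the powers
$1,\la,\dots,\la^d$ form a vector $c(f)\in\mathbb R^{M+1}$. Simple real roots persist
and vary smoothly under small real perturbations. Hence the partial fraction
decomposition shows that $\theta(f)\mapsto c(f)$ is a diffeomorphism onto an open
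set.

The Dirichlet condition is included by setting
$\mathcal R_{-1}=\mathcal R_{-1,Q,\de}=\{\infty\}$. In this case $f_\dn=0$ and
$f_\up=-1$, as in \cite{Gul19}, and the vectors $\theta(f)$, $c(f)$ are empty.

For every $M\ge-1$ and $|\rho|\ge1$, we have
\begin{equation} \label{norm}
\rho^{-M}\bigl(f_\dn(\rho^2),\ \rho^{-1}f_\up(\rho^2)\bigr)
=\bigl(\cos\tfrac{M\pi}2,\ \sin\tfrac{M\pi}2\bigr)+O\bigl(\|c(f)\|/|\rho|\bigr),
\end{equation}
and the remainder is linear in $c(f)$. The increments of $c(f)$ correspond exactly
to the pairs of polynomials $(\dot f_\dn,\dot f_\up)$ such that
\begin{equation} \label{tang}
\dot f_\dn(\rho^2)=O(\rho^{M-1}),\qquad \dot f_\up(\rho^2)=O(\rho^M),\qquad
\rho\to\infty.
\end{equation}

\section{Main results} \label{sec:main}

We identify $P=(\si,f,F)$ with $(\si,c(f),c(F))$. Then
$\mathcal P:=\mathring L_2\times\mathcal R_M\times\mathcal R_N$ is an open subset
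of $X:=\mathring L_2\times\mathbb R^{M+1}\times\mathbb R^{N+1}$. For $V=(g,p,q)\in X$,
put $\|V\|_\al:=\|g\|_\al+\|p\|+\|q\|$. The norm of a pair of sequences is likewise
the sum of their norms. \emph{Continuity, differentiability, and compactness always
refer to the norms $\|\cdot\|_0$.}

Let $\vv(x,\la)$ and $\psi(x,\la)$ solve \eqref{eqv} with
$$
(\vv,\vv^{[1]})|_{x=0}=(f_\dn,-f_\up),\qquad
(\psi,\psi^{[1]})|_{x=\pi}=(F_\dn,F_\up).
$$
Put $\langle y,z\rangle:=yz^{[1]}-y^{[1]}z$. The eigenvalues $\la_1<\la_2<\dots$
of $\mathcal L(P)$ are the zeros of $\chi(\la):=\langle\vv,\psi\rangle$, and the
norming constants are
$$
\ga_n:=\int_0^\pi\vv^2(x,\la_n)\,dx+f'(\la_n)\vv^2(0,\la_n)
+F'(\la_n)\vv^2(\pi,\la_n).
$$
A boundary term is omitted for the Dirichlet condition and is understood by
continuity at a pole. The spectral data are
$\mathscr S(P):=\{\la_n,\ga_n\}_{n\ge1}$. Define $\kappa_n$ and $\be_n$ by
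\begin{equation} \label{asympt}
\sqrt{\la_n}=s_n+\kappa_n,\qquad \ga_n=\frac\pi2n^{2M}(1+\be_n),\qquad
s_n:=n-1-\frac{M+N}2 .
\end{equation}

\begin{prop}[Guliyev {\cite[Sections 2, 4, 5]{Gul19}}] \label{prop:G}
(i) For $P\in\mathcal P$, the zeros of $\chi$ are real and simple, and $\la_1$ lies
below all poles of $f$ and $F$. There are numbers $b_n\ne0$ such that
$\psi(\cdot,\la_n)=b_n\vv(\cdot,\la_n)$ and $\ga_n=\chi'(\la_n)/b_n$.

(ii) The map $\mathscr S$ is a bijection of $\mathcal P$ onto the set of real
sequences $\{\la_n,\ga_n\}_{n\ge1}$ with $\la_n<\la_{n+1}$, $\ga_n>0$, and
$\{\kappa_n\},\{\be_n\}\in l_2$.
\end{prop}

The sets and distances in the stability theorems are those of \cite{Bond25}. For
$Q,\de>0$, let
$$
\mathcal P_{Q,\de}:=\{P\in\mathcal P\colon \|\si\|_\al\le Q,\
f\in\mathcal R_{M,Q,\de},\ F\in\mathcal R_{N,Q,\de},\ \la_1(P)\ge1\}.
$$
For $R,\eps>0$, let $\mathcal B_{R,\eps}$ consist of the real sequences
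$\mathfrak S=\{\la_n,\ga_n\}_{n\ge1}$ such that
$$
\la_1\ge1,\quad \sqrt{\la_{n+1}}-\sqrt{\la_n}\ge\eps,\quad 1+\be_n\ge\eps,\quad
\|\{\kappa_n\}\|_\al\le R,\quad \|\{\be_n\}\|_\al\le R.
$$
The distances are
$$
\mathbf d_\al(P_1,P_2):=\|P_1-P_2\|_\al,\qquad
\varrho_\al(\mathfrak S_1,\mathfrak S_2):=
\|\{\kappa_{n,1}-\kappa_{n,2}\}\|_\al+\|\{\be_{n,1}-\be_{n,2}\}\|_\al .
$$

\begin{thm}[Direct problem] \label{thm:dir}
Let $\al\in(0,\frac12)$. For any $Q,\de>0$, there are $R,\eps>0$ such that
$\mathscr S(\mathcal P_{Q,\de})\subset\mathcal B_{R,\eps}$, and
$$
\varrho_\al(\mathscr S(P_1),\mathscr S(P_2))\le C(Q,\de)\,\mathbf d_\al(P_1,P_2),
\qquad P_1,P_2\in\mathcal P_{Q,\de}.
$$
\end{thm}

\begin{thm}[Inverse problem] \label{thm:inv}
Let $\al\in(0,\frac12)$. For any $R,\eps>0$, there are $Q,\de>0$ such that
$\mathscr S^{-1}(\mathcal B_{R,\eps})\subset\mathcal P_{Q,\de}$, and
$$
\mathbf d_\al(\mathscr S^{-1}(\mathfrak S_1),\mathscr S^{-1}(\mathfrak S_2))
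\le C(R,\eps)\,\varrho_\al(\mathfrak S_1,\mathfrak S_2),
\qquad \mathfrak S_1,\mathfrak S_2\in\mathcal B_{R,\eps}.
$$
\end{thm}

For even $M+N$, these are Theorems~3.2 and~3.3 of \cite{Bond25}. We derive both
from a single statement. To avoid square roots, put
$$
a_n:=\frac{\la_n-s_n^2}{n},\qquad \Phi(P):=(\{a_n\},\{\be_n\}).
$$
By Proposition~\ref{prop:G}, $\Phi$ is a bijection of $\mathcal P$ onto the set
$\Sigma\subset l_2\times l_2$ defined by the linear inequalities
$\la_n<\la_{n+1}$ and $\be_n>-1$. In particular, $\Sigma$ is convex.

\begin{thm} \label{thm:core}
The set $\Sigma$ is open, and $\Phi\colon\mathcal P\to\Sigma$ is a
$C^1$-diffeomorphism. For every compact $K\subset\mathcal P$ and
$\al\in[0,\frac12)$,
\begin{equation} \label{two}
\|\Phi(P_1)-\Phi(P_2)\|_\al\asymp\|P_1-P_2\|_\al,\qquad P_1,P_2\in K,
\end{equation}
with constants depending on $K$. In particular, the two sides are finite
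simultaneously.
\end{thm}

\section{Auxiliary lemmas} \label{sec:aux}

In this section, complex $\si$, $c(f)$, and $c(F)$ are allowed. Equation
\eqref{eqv} is the system
\begin{equation} \label{sys}
y'=\si y+y^{[1]},\qquad (y^{[1]})'=-(\si^2+\la)y-\si y^{[1]} .
\end{equation}
By successive approximations, its solutions depend holomorphically on
$\si\in L_2$, on $\la$, and on the initial data. Suppose that $y$ solves
\eqref{sys} and that $z$ solves the same system with $(\tilde\si,\mu)$ in place of
$(\si,\la)$. Each quasi-derivative is taken with respect to its own coefficient.
Differentiation gives the Lagrange identity
\begin{equation} \label{Lag}
\langle y,z\rangle'=(\si-\tilde\si)(yz)'+(\la-\mu)yz .
\end{equation}

\begin{lem} \label{lem:prod}
Let $\|\si\|_0,\|\tilde\si\|_0\le Q$ and $|\rho_n-n|\le Q$, $n\ge1$. Let $y_n$ and
$z_n$ be solutions with $\la=\rho_n^2$ for $\si$ and $\tilde\si$, respectively.
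Assume that $|y_n|+|y_n^{[1]}|/n\le Q$ at one of the endpoints, and likewise for
$z_n$. Put $w_n:=y_nz_n$ and $m_n:=\frac1\pi\int_0^\pi w_n\,dx$. Then, with
$C=C(Q)$ and for every $x\in[0,\pi]$,
\begin{gather} \label{p1}
|y_n(x)|+|z_n(x)|+n^{-1}\bigl(|y_n^{[1]}(x)|+|z_n^{[1]}(x)|\bigr)\le C,\\
\label{p2}
\bigl\|\bigl\{w_n(x)+n^{-2}y_n^{[1]}(x)z_n^{[1]}(x)-2m_n\bigr\}\bigr\|_0\le C.
\end{gather}
Moreover, for all $g\in W_2^\al$ and $t\in l_2^\al$,
\begin{equation} \label{p3}
\Bigl\|\Bigl\{\frac1n\int_0^\pi g\,w_n'\,dx\Bigr\}\Bigr\|_\al\le C\|g\|_\al,\qquad
\Bigl\|\sum_n t_n(w_n-m_n)\Bigr\|_\al\le C\|t\|_\al .
\end{equation}
\end{lem}

\begin{proof}
For $n\le2Q$, Gronwall's inequality gives \eqref{p1} and a bound for $w_n$ in
$W_2^1$. These finitely many indices can therefore be discarded, and we assume
$n>2Q$, so that $|\rho_n|\asymp n$.

Call a sequence $\{e_n\}\subset L_2$ \emph{Bessel} if
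$\|\{\int_0^\pi ge_n\,dx\}\|_0\le C\|g\|_0$ for all $g\in L_2$. By duality, this is
equivalent to $\|\sum t_ne_n\|_0\le C\|t\|_0$. Every sequence with
$\sum\|e_n\|_0^2\le C$ is Bessel. So is $\{e^{\pm2i\rho_nx}\}$: expand
$e^{\pm2i(\rho_n-n)x}$ in powers of $x$ and apply Bessel's inequality for
$\{e^{\pm2inx}\}$ to each term. Below, $r_n(x)$ denotes various functions with
$\sup_x\sum_n|r_n(x)|^2\le C$.

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
$\Lambda=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and
$Z_n(x):=e^{-\rho_nxJ}(y_n,y_n^{[1]}/\rho_n)^T$. Since $J\Lambda=-\Lambda J$,
system \eqref{sys} becomes
$$
Z_n'=\bigl(\si e^{-2\rho_nxJ}\Lambda+O(|\si|^2/n)\bigr)Z_n .
$$
The exponentials are bounded, so Gronwall's inequality yields \eqref{p1}.
Integration now gives
$$
|Z_n(x)-Z_n(0)|\le C\Bigl|\int_0^x\si(s)e^{-2\rho_nsJ}ds\Bigr|+\frac Cn
+C\int_0^x|\si(s)|\,|Z_n(s)-Z_n(0)|\,ds .
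$$
The first two terms on the right have the form $r_n(x)$. Taking $l_2$-norms over
finite sets of indices and using Gronwall's inequality again, we get
$Z_n(x)=Z_n(0)+r_n(x)$. Thus, up to $r_n(x)$, the vector $(y_n,y_n^{[1]}/\rho_n)$
equals $(y,y'/\rho_n)$ for a combination $y$ of $e^{\pm i\rho_nx}$ with bounded
coefficients. The same holds for $z_n$. Multiplying out, we find bounded numbers
$\omega_n,p_n,q_n$ such that
\begin{align*}
w_n&=\omega_n+p_ne^{2i\rho_nx}+q_ne^{-2i\rho_nx}+r_n(x),\\
\rho_n^{-1}\bigl(y_n^{[1]}z_n+y_nz_n^{[1]}\bigr)
&=2i\bigl(p_ne^{2i\rho_nx}-q_ne^{-2i\rho_nx}\bigr)+r_n(x),\\
w_n+\rho_n^{-2}y_n^{[1]}z_n^{[1]}&=2\omega_n+r_n(x).
\end{align*}
As $w_n'=y_n^{[1]}z_n+y_nz_n^{[1]}+(\si+\tilde\si)w_n$, the sequences
$\{w_n-\omega_n\}$ and $\{w_n'/n\}$ are Bessel. Testing the first one with $g=1$
gives $\|\{m_n-\omega_n\}\|_0\le C$. This proves \eqref{p2} and shows that
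$\{w_n-m_n\}$ is Bessel as well.

Hence the first operator in \eqref{p3} is bounded from $L_2$ to $l_2$. It is also
bounded from $W_{2,0}^1$ to $l_2^1$, because
$\int gw_n'=-\int g'(w_n-m_n)$ for $g\in W_{2,0}^1$. The second operator is bounded
from $l_2$ to $L_2$. It is also bounded from $l_2^1$ to $W_2^1$, because the
differentiated series is $\sum(nt_n)\,w_n'/n$. Now \eqref{p3} follows from
\eqref{interp}.
\end{proof}

\begin{lem} \label{lem:dir}
The map $\Phi\colon\mathcal P\to l_2\times l_2$ is of class $C^1$, and for every
compact $K\subset\mathcal P$,
\begin{equation} \label{der}
\|\Phi'(P)V\|_\al\le C(K)\|V\|_\al,\qquad P\in K,\quad V\in X.
\end{equation}
If $\si=0$, then $a_n$ and $\be_n$ are $O(1/n)$.
\end{lem}

\begin{proof}
\emph{Step 1.} For large $n$, $|\zeta|\le\frac12$, and $\rho=s_n+\zeta$, put
$$
Y_n(\zeta):=\rho^{-M}\bigl(\vv(\pi,\rho^2),\rho^{-1}\vv^{[1]}(\pi,\rho^2)\bigr),
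\qquad
G_n(\zeta):=\rho^{-N}\bigl(F_\dn(\rho^2),\rho^{-1}F_\up(\rho^2)\bigr).
$$
Let $P$ and $\tilde P$ lie in a bounded subset of the complexification of $X$. Then
$Y_n$ and $G_n$ are bounded by \eqref{norm} and \eqref{p1}. We claim that
\begin{equation} \label{En}
\|\{E_n\}\|_\al\le C\|P-\tilde P\|_\al,\qquad
E_n:=\max_{|\zeta|\le1/2}\bigl(|Y_n-\tilde Y_n|+|G_n-\tilde G_n|\bigr).
\end{equation}
For $G_n$, this follows from \eqref{norm}. Let $z$ be the solution for $\tilde\si$
and $\la=\rho^2$ with $(z,z^{[1]})|_{x=\pi}=(0,\rho)$ or $(-1,0)$. By \eqref{Lag},
the first or, respectively, the second component of $Y_n-\tilde Y_n$ equals
$$
\rho^{-M-1}\langle\vv-\tilde\vv,z\rangle|_{x=\pi}
=\rho^{-M-1}\langle\vv-\tilde\vv,z\rangle|_{x=0}
+\frac1\rho\int_0^\pi(\si-\tilde\si)(\rho^{-M}\vv z)'\,dx .
$$
The first term on the right is $O(\|P-\tilde P\|_0/n)$ by \eqref{norm} and
\eqref{p1}. For each $n$, choose $\zeta$ that maximizes the modulus of the second
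term, and apply the first estimate in \eqref{p3}. This proves \eqref{En}.

\emph{Step 2.} With the bilinear dot product, define
$$
\Delta_n:=(-1)^{n-1}\det(Y_n,G_n),\qquad
\Gamma_n:=(-1)^{n-1}\frac{Y_n\cdot G_n}{G_n\cdot G_n}.
$$
Here $G_n\cdot G_n=1+O(1/n)$. If $\si=0$, then \eqref{norm} gives
$Y_n=(\cos\vartheta,-\sin\vartheta)+O(1/n)$ with $\vartheta=\pi(\rho+M/2)$, and so
\begin{equation} \label{model}
(\Delta_n,\Gamma_n)=(\sin\pi\zeta,\cos\pi\zeta)+O(1/n).
\end{equation}

Fix $\eta>0$ smaller than $\frac12\min_{|\zeta|=1/4}|\sin\pi\zeta|$. Consider the
holomorphic pairs $(\Delta,\Gamma)$ that are uniformly $\eta$-close to
$(\sin\pi\zeta,\cos\pi\zeta)$ in $|\zeta|<\frac12$. By Rouch\'e's theorem, $\Delta$
has exactly one zero $\kappa$ in $|\zeta|<\frac14$. By Cauchy's estimates,
$$
\kappa=\frac1{2\pi i}\oint_{|\zeta|=1/4}\zeta\,\frac{\Delta'(\zeta)}{\Delta(\zeta)}
\,d\zeta
\qquad\text{and}\qquad \nu:=\frac1\pi\Delta'(\kappa)\Gamma(\kappa)
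$$
are holomorphic and Lipschitz functions of $(\Delta,\Gamma)$ in the uniform norm.
At $(\sin\pi\zeta,\cos\pi\zeta)$, they equal $0$ and $1$.

Let $P_0=(\si_0,f_0,F_0)\in\mathcal P$. Use \eqref{En} with $\al=0$ to compare $P$
with $P_0$, and $P_0$ with $(0,f_0,F_0)$. Together with \eqref{model}, this gives
a complex ball $U$ centered at $P_0$ and an index $n_0$ such that
$(\Delta_n,\Gamma_n)$ is $\eta$-close to $(\sin\pi\zeta,\cos\pi\zeta)$ for all
$P\in U$ and $n\ge n_0$. Denote the corresponding numbers by $\kappa_n,\nu_n$.
Since $\chi(\rho^2)=(-1)^{n-1}\rho^{M+N+1}\Delta_n(\zeta)$, the function $\chi$
vanishes at $(s_n+\kappa_n)^2$. At this point $\psi=b\vv$ for some $b\ne0$. Hence
$\Gamma_n=(-1)^{n-1}\rho^{N-M}/b$ and
$\chi'/b=\frac\pi2(s_n+\kappa_n)^{2M}\nu_n$.

\emph{Step 3.} Take $n_0$ so large that $\la_{n_0-1}(P_0)<(s_{n_0}-\frac14)^2$.
For $n<n_0$, the simple zero $\la_n(P_0)$ of $\chi$ continues holomorphically in
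$P$ by the implicit function theorem, and so do $b_n$ and $\chi'(\la_n)/b_n$. After
shrinking $U$, these finitely many functions are Lipschitz on $U$. Moreover, for
real $P\in U$, the zeros we have found form an increasing sequence of eigenvalues.
No eigenvalue is skipped, since otherwise $\sqrt{\la_n(P)}-s_n$ would not tend to
zero. Thus $\Phi$ extends to $U$ with holomorphic coordinates, and
$$
a_n=\frac{\kappa_n(2s_n+\kappa_n)}n,\qquad
\be_n=\Bigl(\frac{s_n+\kappa_n}n\Bigr)^{2M}\nu_n-1,\qquad n\ge n_0 .
$$
For $\si=0$, both are $O(1/n)$ by \eqref{model}. In general,
$|a_n-\tilde a_n|+|\be_n-\tilde\be_n|\le CE_n$ for $n\ge n_0$, so \eqref{En} yields
\begin{equation} \label{loc}
\|\Phi(P)-\Phi(\tilde P)\|_\al\le C\|P-\tilde P\|_\al,\qquad P,\tilde P\in U .
\end{equation}
Taking $\al=0$, we see that $\Phi$ is bounded on $U$. A bounded map into $l_2$ with
holomorphic coordinates is holomorphic \cite[Appendix~A]{PT87}. Hence $\Phi$ is
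$C^1$. Passing to the limit in the difference quotients in \eqref{loc} and covering
$K$ by finitely many balls $U$, we obtain \eqref{der}.
\end{proof}

\section{Variations} \label{sec:var}

We return to real problems. A dot denotes the derivative at $P$ in a direction
$V\in X$, and $\de_{kn}$ is the Kronecker symbol.

\begin{lem} \label{lem:var}
Let $P\in\mathcal P$ and $u=\tau\vv(\cdot,\la_n)$ with $\tau\in\mathbb R$. Let $v$
be a real solution of \eqref{eqv} with $\la=\la_n$, and put
$m:=\frac1\pi\int_0^\pi uv\,dx$. There is a direction $V=V(u,v)\in X$ such that
$\dot\si=2(uv-m)$ and, for both $y=\vv(x,\la)$ and $y=\psi(x,\la)$,
\begin{equation} \label{var}
\dot y=Dv,\qquad \dot y^{[1]}=Dv^{[1]}+(2m-uv)y,\qquad
D:=\frac{\langle y,u\rangle}{\la-\la_n}.
\end{equation}
In this direction, $\dot\la_k=\de_{kn}\langle u,v\rangle$. If $v=u$, then also
$\dot\ga_k=\de_{kn}\tau^2\ga_n^2$.
\end{lem}

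\begin{proof}
Since $u$ is proportional to both $\vv(\cdot,\la_n)$ and $\psi(\cdot,\la_n)$, the
function $D$ is entire in $\la$. For $y=\vv$ and $x=0$, the expressions for
$\dot y$ and $\dot y^{[1]}$ in \eqref{var} are therefore polynomials in
$\la=\rho^2$. By \eqref{norm}, they are $O(\rho^{M-1})$ and $O(\rho^M)$. According
to \eqref{tang}, we may take them as $\dot f_\dn$ and $-\dot f_\up$. In the same
way, $y=\psi$ and $x=\pi$ give $\dot F_\dn$ and $\dot F_\up$. This defines $V$.

Now \eqref{var} holds at the initial point. To prove it everywhere, it suffices to
check that these expressions satisfy the linearization of \eqref{sys}:
$$
\dot y'=\si\dot y+\dot y^{[1]}+\dot\si y,\qquad
(\dot y^{[1]})'=-(\si^2+\la)\dot y-\si\dot y^{[1]}-\dot\si(2\si y+y^{[1]}).
$$
By \eqref{Lag}, $D'=uy$. Both sides of the first equation equal $uvy+Dv'$. In the
second equation, the difference of the two sides is
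$$
(\la-\la_n)Dv+uv^{[1]}y-(uv)'y+uv(2\si y+y^{[1]})
=v\bigl((\la-\la_n)D-\langle y,u\rangle\bigr)=0 .
$$

Substitute \eqref{var} into
$\dot\chi=\langle\dot\vv,\psi\rangle+\langle\vv,\dot\psi\rangle$. The terms with
$2m-uv$ cancel, and the Pl\"ucker identity for $2\times2$ determinants gives
$$
\dot\chi(\la)=
\frac{\langle\vv,u\rangle\langle v,\psi\rangle
+\langle\psi,u\rangle\langle\vv,v\rangle}{\la-\la_n}
=-\langle u,v\rangle\,\frac{\chi(\la)}{\la-\la_n}.
$$
Hence $\dot\la_k=-\dot\chi(\la_k)/\chi'(\la_k)=\de_{kn}\langle u,v\rangle$.

Let $v=u$. Then $\dot\chi\equiv0$, so $\la_k$ and $\chi'(\la_k)$ are stationary.
Differentiating $\psi(\cdot,\la_k)=b_k\vv(\cdot,\la_k)$, we obtain
$$
\dot b_k\,\vv(\cdot,\la_k)
=u\lim_{\la\to\la_k}\frac{\langle\psi-b_k\vv,u\rangle}{\la-\la_n}.
$$
For $k\ne n$, the limit is zero. For $k=n$, it equals $-\tau\chi'(\la_n)$, because
$\psi-b_n\vv$ and $u-\tau\vv$ both vanish at $\la=\la_n$, while
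$\langle\psi-b_n\vv,\tau\vv\rangle=-\tau\chi(\la)$. Thus
$\dot b_k=-\de_{kn}\tau^2\chi'(\la_n)$. The formula $\ga_k=\chi'(\la_k)/b_k$ now
gives $\dot\ga_k=\de_{kn}\tau^2\ga_n^2$.
\end{proof}

\begin{lem} \label{lem:right}
For every $P\in\mathcal P$, the operator $\Phi'(P)$ has a linear right inverse
$T(P)\colon l_2\times l_2\to X$ such that, for every compact $K\subset\mathcal P$,
\begin{equation} \label{right}
\|T(P)\xi\|_\al\le C(K)\|\xi\|_\al,\qquad P\in K,\quad \xi\in l_2\times l_2 .
\end{equation}
\end{lem}

\begin{proof}
All estimates below are uniform in $P\in K$. The set $\Phi(K)\subset\Sigma$ is
compact, so $\la_n=n^2+O(n)$ and $\ga_n\asymp n^{2M}$. In particular,
$|\sqrt{\la_n}-n|\le C$. Put
$$
u_n:=\sqrt{\frac\pi2}\,\frac{n^M}{\ga_n}\,\vv(\cdot,\la_n),\qquad
\ell_n:=u_n(0)^2+n^{-2}u_n^{[1]}(0)^2 .
$$
Then $\ell_n\asymp1$. For large $n$, this follows from \eqref{norm}. Each of the
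remaining $\ell_n$ is positive and continuous on $K$. Let $v_n$ be the solution
with $\la=\la_n$ and
$$
v_n(0)=-\frac{u_n^{[1]}(0)}{n\ell_n},\qquad v_n^{[1]}(0)=\frac{nu_n(0)}{\ell_n},
$$
so that $\langle u_n,v_n\rangle=n$. By Lemma~\ref{lem:var},
\begin{equation} \label{dual}
\dot a_k=\de_{kn}\ \text{ along }V(u_n,v_n),\qquad\quad
\dot a_k=0,\ \ \dot\be_k=\de_{kn}\ \text{ along }V(u_n,u_n).
\end{equation}

We claim that the operators
$$
At:=\sum_nt_nV(u_n,v_n),\qquad Bt:=\sum_nt_nV(u_n,u_n)
$$
are well defined on $l_2$ and satisfy $\|At\|_\al+\|Bt\|_\al\le C\|t\|_\al$.
Lemma~\ref{lem:prod} applies to the products $u_nv_n$ and $u_n^2$. For the
$\si$-components, the claim is the second estimate in \eqref{p3}.

For the boundary components, consider \eqref{var} with $u=u_n$ and
$v\in\{v_n,u_n\}$. Take $y=\vv$, $x=0$ or $y=\psi$, $x=\pi$. For $|\la|\le1$ and
large $n$, estimate \eqref{p1} gives $D=-n^{-2}yu^{[1]}+O(n^{-2})$. Therefore
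$$
\dot y=O(1/n),\qquad
\dot y^{[1]}=\bigl(2m-uv-n^{-2}u^{[1]}v^{[1]}\bigr)y+O(1/n).
$$
These are polynomials in $\la$ of bounded degree, so their coefficients are
controlled by their values for $|\la|\le1$. For the remaining $n$, the coefficients
are bounded by continuity. By \eqref{p2}, the norms of the boundary components thus
form a sequence whose $l_2$-norm is at most $C$. The Cauchy-Schwarz inequality
completes the proof of the claim.

By \eqref{dual}, we have $\Phi'(P)Bt=(0,t)$ and $\Phi'(P)At=(t,Ht)$ for some linear
operator $H$. Moreover, $\|Ht\|_\al\le C\|t\|_\al$ by \eqref{der}. Hence
$T(P)(t,\tilde t):=At+B(\tilde t-Ht)$ has the required properties.
\end{proof}

\section{Proofs of the main results} \label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Lemmas~\ref{lem:dir} and~\ref{lem:right}, $\Phi$ is $C^1$ and $\Phi'(P)$ has a
bounded right inverse. By the implicit function theorem, the level set of $\Phi$
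through $P$ is locally a graph over $\ker\Phi'(P)$. Since $\Phi$ is injective, this
kernel is zero, and $\Phi'(P)^{-1}=T(P)$. By the inverse function theorem, the
bijection $\Phi$ is a diffeomorphism and $\Sigma$ is open.

Let $P_1,P_2\in K$. Join $\Phi(P_1)$ to $\Phi(P_2)$ by the segment $\xi(s)$,
$0\le s\le1$, which lies in the convex set $\Sigma$. The union of all such segments
is a continuous image of $K\times K\times[0,1]$. Hence it is compact, and so is its
preimage under $\Phi$. Applying \eqref{right} on this preimage to
$$
P_2-P_1=\int_0^1T\bigl(\Phi^{-1}(\xi(s))\bigr)\bigl(\Phi(P_2)-\Phi(P_1)\bigr)\,ds,
$$
we get $\|P_1-P_2\|_\al\le C\|\Phi(P_1)-\Phi(P_2)\|_\al$.

Conversely, join $P_1$ to $P_2$ by the path $P(s)$ along which $\si$, $\theta(f)$,
and $\theta(F)$ vary linearly. These paths also fill a compact subset of
$\mathcal P$. The change of coordinates $\theta\mapsto c$ and its inverse are
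Lipschitz on compact sets, so $\|P'(s)\|_\al\le C\|P_1-P_2\|_\al$. Integrating
$\Phi'(P(s))P'(s)$ and using \eqref{der}, we obtain the opposite inequality.
\end{proof}

Two observations will convert \eqref{two} into the stability theorems. First, fix
$P_*\in\mathcal P$ with $\si_*=0$. Then $\|\Phi(P_*)\|_\al<\infty$ by
Lemma~\ref{lem:dir}, and \eqref{two} on $K\cup\{P_*\}$ gives
\begin{equation} \label{size}
1+\|\Phi(P)\|_\al\asymp1+\|\si\|_\al,\qquad P\in K.
\end{equation}
Second, consider a family of spectral data with $\la_1\ge1$ in which $\{a_n\}$ or
$\{\kappa_n\}$ is bounded in $l_2$. Then $\sqrt{\la_n}\asymp n$ uniformly. The
identities
$$
na_n=(\sqrt{\la_n}+s_n)\kappa_n,\qquad
n(a_{n,1}-a_{n,2})=(\sqrt{\la_{n,1}}+\sqrt{\la_{n,2}})(\kappa_{n,1}-\kappa_{n,2})
$$
show that, on this family,
\begin{equation} \label{conv}
1+\|\{a_n\}\|_\al\asymp1+\|\{\kappa_n\}\|_\al,\qquad
\|\Phi(P_1)-\Phi(P_2)\|_\al\asymp\varrho_\al(\mathscr S(P_1),\mathscr S(P_2)).
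\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
The set $K:=\mathcal P_{Q,\de}$ is compact in $\mathcal P$. Indeed, balls of
$W_2^\al$ are compact in $L_2$, the inequalities \eqref{RQ} define a compact set of
admissible parameters, and $\la_1(P)$ is continuous. The Lipschitz estimate follows
from \eqref{two} and \eqref{conv}.

By \eqref{size} and \eqref{conv}, the norms $\|\{\kappa_n\}\|_\al$ and
$\|\{\be_n\}\|_\al$ are bounded on $K$ by some $R$. Then
$|\kappa_n|,|\be_n|\le Rn^{-\al}$. Hence $\sqrt{\la_{n+1}}-\sqrt{\la_n}$ and
$1+\be_n$ are at least $\frac12$ for $n\ge(4R)^{1/\al}$. For each of the other $n$,
they are positive continuous functions on $K$. This gives $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
In the coordinates $(\{a_n\},\{\be_n\})$, the set $\mathcal B_{R,\eps}$ lies in
$\Sigma$. It is bounded in $l_2^\al\times l_2^\al$ by \eqref{conv} and is closed
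under coordinatewise limits, so it is compact. By Theorem~\ref{thm:core}, the set
$K:=\mathscr S^{-1}(\mathcal B_{R,\eps})$ is compact in $\mathcal P$. The Lipschitz
estimate follows from \eqref{two} and \eqref{conv}.

By \eqref{size}, $\|\si\|_\al$ is bounded on $K$. The vectors $\theta(f)$ and
$\theta(F)$ stay in compact subsets of their open domains. All poles of $f$ and $F$
exceed $\la_1\ge1$ by Proposition~\ref{prop:G}. Hence \eqref{RQ} holds for $f$ and
$F$ with suitable $Q$ and $\de$, and $K\subset\mathcal P_{Q,\de}$ after enlarging
$Q$ if necessary.
\end{proof}

\begin{remark}
Taking $K=\{P\}$ in \eqref{size}, we see that $\si\in W_2^\al$ if and only if
$\{\kappa_n\},\{\be_n\}\in l_2^\al$. This recovers the characterization of the
spectral data in \cite[Theorem~3.1]{Bond25}. The assumption $\al>0$ in
Theorems~\ref{thm:dir} and~\ref{thm:inv} serves only to provide compactness. As in
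\cite{Bond25}, the constants are not explicit.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBW04}
P.A.~Binding, P.J.~Browne, B.A.~Watson, Equivalence of inverse Sturm-Liouville
problems with boundary conditions rationally dependent on the eigenparameter,
J. Math. Anal. Appl. 291 (2004), 246--261.

\bibitem{Bond25}
N.P.~Bondarenko, Uniform stability for the inverse Sturm-Liouville problem with
eigenparameter-dependent boundary conditions, J. Math. Phys. 66 (2025), no.~6.
Statements are cited from the February 2025 preprint, arXiv:2502.18289.

\bibitem{BC25}
N.P.~Bondarenko, E.E.~Chitorkin, Uniform stability of the inverse Sturm-Liouville
problem with polynomials in a boundary condition, arXiv:2504.04203.

\bibitem{Gul19}
N.J.~Guliyev, Schr\"odinger operators with distributional potentials and boundary
conditions dependent on the eigenvalue parameter, J. Math. Phys. 60 (2019),
063501; arXiv:1806.10459.

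\bibitem{Hryn11}
R.O.~Hryniv, Analyticity and uniform stability in the inverse singular
Sturm-Liouville spectral problem, Inverse Problems 27 (2011), 065011;
arXiv:1101.5426.

\bibitem{LM72}
J.-L.~Lions, E.~Magenes, Non-Homogeneous Boundary Value Problems and Applications,
Vol.~I, Springer, Berlin, 1972.

\bibitem{PT87}
J.~P\"oschel, E.~Trubowitz, Inverse Spectral Theory, Academic Press, Boston, 1987.

\bibitem{SS99}
A.M.~Savchuk, A.A.~Shkalikov, Sturm-Liouville operators with singular potentials,
Math. Notes 66 (1999), 741--753.

\bibitem{SS03}
A.M.~Savchuk, A.A.~Shkalikov, Sturm-Liouville operators with distribution
potentials, Trans. Moscow Math. Soc. 64 (2003), 143--192.

\bibitem{SS10}
A.M.~Savchuk, A.A.~Shkalikov, Inverse problems for Sturm-Liouville operators with
potentials in Sobolev spaces: uniform stability, Funct. Anal. Appl. 44 (2010),
270--285; arXiv:1010.5916.

\bibitem{SS13}
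A.M.~Savchuk, A.A.~Shkalikov, Uniform stability of the inverse Sturm-Liouville
problem with respect to the spectral function in the scale of Sobolev spaces,
Proc. Steklov Inst. Math. 283 (2013), 181--196; arXiv:1010.5344.

\end{thebibliography}

\end{document}
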